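\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=25cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pos}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{A short proof of the generalized triangle inequalities\\
for Euclidean buildings of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramos-Cuevas and, independently, Berenstein and Kapovich proved that the weak
triangle inequalities form a complete and irredundant system of conditions on the
vector valued side lengths of polygons in a thick Euclidean building of rank 2.
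We give a short proof that uses only basic properties of buildings. For one
explicit configuration of chambers in a generalized polygon, each semistability
condition either is a weak triangle inequality or follows in one line from the
ordinary triangle inequality.
\end{abstract}

\section{Introduction}

Let $X$ be a thick Euclidean building. An oriented segment in $X$ has a length with
values in the Euclidean Weyl chamber $\Delta$, which records its metric length and the
type of its direction. This note is about the following question.

\emph{Given $\lambda_0,\dots,\lambda_{n-1}\in\Delta$, when is there an $n$-gon in $X$
with these side lengths?}

We write $\cP_n(X)\subset\Delta^n$ for the set of such tuples, and assume $n\geq3$.

Kapovich, Leeb and Millson showed that $\cP_n(X)$ is determined by the finite Weyl group
$W$ of $X$, and that it is the set of weights of semistable configurations at infinity
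\cite{KLM2}. If $W$ is the Weyl group of a symmetric space, they described this set by
Schubert calculus \cite{KLM1}. Their list contains the \emph{weak triangle
inequalities}, which make sense for every $W$. In rank 2 the group $W$ can be any
finite dihedral group, so in general there is no symmetric space to compare with. This
case was settled by Ramos-Cuevas \cite[Thm.~6.14]{RC} and by Berenstein and Kapovich
\cite{BK} (see Theorem~\ref{thm:main} for the precise statement).

\begin{thm}\label{thm:intro}
If $X$ is a thick Euclidean building of rank 2, then $\cP_n(X)$ is the convex polyhedral
cone cut out of $\Delta^n$ by the weak triangle inequalities. None of these
inequalities can be omitted.
\end{thm}

The hard part is to produce a polygon from the inequalities, and both known proofs do
this starting from the main results of \cite{KLM2}. In \cite{RC}, a study of holonomy
confines the boundary of $\cP_n(X)$ to a finite hyperplane arrangement. Four methods of
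deforming a polygon, followed by a case analysis of folded polygons, then show which
hyperplanes can be crossed. In \cite{BK}, the free construction of generalized polygons
is modified so that suitable Schubert cycles, based at any tuple of pairwise antipodal
chambers, meet in infinite sets. A Schubert ``pre-calculus'' is developed for these
buildings, so that the transversality arguments of \cite{KLM1} apply.

Our proof is closer to the second one. From \cite{BK} we take the idea of looking for a
semistable configuration in a freely constructed generalized polygon. However, we need
no intersection theory, and we do not try to decide which vertices can destabilize a
configuration. We take $n$ edges, complete each pair of them to an apartment, and apply
the ordinary free construction of Tits \cite{Tits}. Then we check all vertices directly.
A vertex on one of the $\binom n2$ initial apartments imposes a weak triangle
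inequality. From any other vertex, the angles to any two of the $n$ edges add up to at
least $\pi$, and the condition it imposes follows from the ordinary triangle inequality.
This dichotomy is the new point, and it is proved in Section~\ref{sec:general}.

For a reader who quotes \cite{KLM2}, as both earlier proofs do,
Lemma~\ref{lem:ordinary} and Section~\ref{sec:general} are the entire proof of
sufficiency. To make the argument self-contained, Section~\ref{sec:polygons} gives a short
proof of the part of \cite{KLM2} that is needed. Necessity and irredundancy take one
paragraph each in Section~\ref{sec:main}. No result of \cite{RC} or \cite{BK} is used.

\tableofcontents

\section{Preliminaries}

Our references are \cite{BH} for CAT(0) spaces, \cite[ch.~3--4]{KL} for the geometry of
buildings and \cite[ch.~4--5]{AB} for their combinatorics.

\subsection{CAT(0) spaces}

In a CAT(0) space two points $x,y$ are joined by a unique segment $xy$, and local
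geodesics are geodesics. For fixed $y$, the midpoint of $xy$ is a $\frac12$-Lipschitz
function of $x$. An \emph{$n$-gon} is a tuple of points $(x_0,\dots,x_{n-1})$, not
necessarily distinct. Its sides are the oriented segments $x_ix_{i+1}$, with indices
modulo $n$.

\subsection{Coxeter complexes}

Let $(E,W_{aff})$ be a Euclidean Coxeter complex of rank 2. As in \cite{RC}, we use a
vertex whose stabilizer is the full finite Weyl group $W$ as the origin of $E=\R^2$.
Thus $W\subset W_{aff}$ is dihedral of order $2m$, with $m\geq2$. The group $W_{aff}$
need not be discrete.

The walls of $W$ cut the unit circle into $2m$ edges of length $\pi/m$. The $2m$ vertices
are unit vectors. They lie alternately in two $W$-orbits, the \emph{types} $t=1,2$. Fix an
edge $\Delta_{sph}$, let $\Delta\subset E$ be the cone over it, and let $\delta\in W$ be
the involution with $\delta\Delta=-\Delta$.

In any graph, $\dist$ denotes the distance counted in edges. For $0\leq r\leq m-1$ the
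circle has two vertices at distance $r$ from $\Delta_{sph}$, one of each type. We call
them $\eta^t_r$ and put
\[
l^t_r(\lambda)=\langle\lambda,\eta^t_r\rangle,\qquad\lambda\in\Delta .
\]
The distances of a vertex from $\Delta_{sph}$ and from $-\Delta_{sph}$ add up to $m-1$, so
\begin{equation}\label{eq:delta}
\delta\eta^t_r=\eta^t_{m-1-r}.
\end{equation}
The angle between $\eta^t_r$ and a nonzero $\lambda\in\Delta$ lies between $r\pi/m$ and
$(r+1)\pi/m$, so
\begin{equation}\label{eq:angle}
l^t_{m-1}(\lambda)\;\leq\; l^t_r(\lambda)\;\leq\;|\lambda|\cos(r\pi/m).
\end{equation}

\subsection{Buildings}

A Euclidean building modeled on $(E,W_{aff})$ is a CAT(0) space with an atlas of
isometric embeddings of $E$, the \emph{charts}, whose images are the \emph{apartments}.
The atlas is closed under precomposition with $W_{aff}$, and changes of charts are
restrictions of elements of $W_{aff}$. Any two points can be written as $x=f(a)$,
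$y=f(b)$ for a chart $f$. The \emph{$\Delta$-length} $\sigma(x,y)$ is the point of
$\Delta$ in the $W$-orbit of $b-a$. It is continuous, it is additive under subdivision of
a segment, and $\sigma(y,x)=-\delta\sigma(x,y)$. By definition, $\cP_n(X)$ consists of
the tuples $(\sigma(x_i,x_{i+1}))_i$ coming from $n$-gons in $X$.

We use two standard properties of a thick Euclidean building $X$. The first is
\cite[Cor.~4.6.8]{KL} and the second expresses thickness.
\begin{itemize}
\item[(B1)] For $x,y,z\in X$, the segment $yz$ can be cut into finitely many pieces, each
of which lies in an apartment containing $x$.
\item[(B2)] If a wall cuts an apartment into halves $H_1,H_2$, then it bounds a third
half-apartment $H_3$ such that $H_1\cup H_3$ and $H_2\cup H_3$ are apartments.
\end{itemize}

By a \emph{sector} we mean the restriction of a chart to $\Delta$. For sectors $S,S'$ and
$w\in W$ we write $S\pos{w}S'$ if there is a chart $f$ with $S=f|_\Delta$ and
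$S'=f\circ w|_\Delta$. The two reflections in the sides of $\Delta$ are called
\emph{simple}.

A \emph{generalized $m$-gon} is a connected bipartite graph $B$ of diameter $m$ and
girth $2m$ in which all valences are at least 2. It is \emph{thick} if they are at least 3.
With edges of length $\pi/m$, and with the two classes of vertices as types, these graphs
are the spherical buildings with Weyl group $W$. In particular, any two edges lie on a
common $2m$-cycle. The Euclidean cone $Y$ over $B$ is a complete Euclidean building
modeled on $(E,W)$. All its charts send $0$ to the tip $o$, and its sectors correspond to
the edges of $B$. For two sectors $D,D'$ of $Y$ there is exactly one $w$ with
$D\pos{w}D'$, their Weyl distance. It obeys the usual rule:
\begin{itemize}
\item[(B3)] Let $D\pos{w}D'\pos{s}D''$ with $s$ simple. Then either $D\pos{ws}D''$, or
$D\pos{w}D''$ and the wall between $w\Delta$ and $ws\Delta$ separates $\Delta$ from
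$w\Delta$.
\end{itemize}

\section{The set of functionals $\cB_n$}\label{sec:functionals}

Call $\mathbf r=(r_0,\dots,r_{n-1})\in\{0,\dots,m-1\}^n$ \emph{admissible} if there are
$i\neq j$ with
\[
r_i+r_j=m-1\qquad\text{and}\qquad r_k=m-1\ \text{ for all }k\neq i,j .
\]
Let $\cB_n$ be the set of the functionals
\[
L^t_{\mathbf r}(\lambda_0,\dots,\lambda_{n-1})=\sum_{k=0}^{n-1}l^t_{r_k}(\lambda_k),
\qquad t\in\{1,2\},\quad\mathbf r\text{ admissible}.
\]
The \emph{weak triangle inequalities} are the inequalities $L\leq0$ for $L\in\cB_n$
(cf.\ \cite[Sec.~3.8]{KLM1}). They imply the ordinary ones.

\begin{lem}\label{lem:ordinary}
If $\lambda\in\Delta^n$ satisfies the weak triangle inequalities, then
$|\lambda_i|\leq\sum_{k\neq i}|\lambda_k|$ for all $i$.
\end{lem}

\begin{proof}
Take $r_i=0$ and $r_k=m-1$ for $k\neq i$. By \eqref{eq:delta}, the inequality
$\langle\lambda_i,u\rangle\leq-\sum_{k\neq i}\langle\lambda_k,\delta u\rangle$ holds for
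$u=\eta^1_0$ and $u=\eta^2_0$, hence for all $u\in\Delta$. Put $u=\lambda_i$ and apply
the Cauchy--Schwarz inequality.
\end{proof}

\begin{rem}
In \cite{RC} the set $\cB_n$ is defined in terms of roots. We check that it is the same
set (cf.\ \cite[Lemma~6.9]{RC}); this serves only to match the statements. A
\emph{positive root} is a half-circle that is bounded by vertices and contains
$\Delta_{sph}$. The functionals of \cite{RC} are the sums
$\sum_k\langle\lambda_k,\omega_k\eta\rangle$, where $\eta=\eta^t_0$ and the
$\omega_k\in W$ satisfy the following condition. Each positive root contains the edge
$e_k=\omega_k^{-1}\Delta_{sph}$ for at least one $k$, and for exactly one $k$ if $\eta$
is an interior point of the root. Note that $\omega_k\eta=\eta^t_{r_k}$ with
$r_k=\dist(\eta,e_k)$.

List the $m-1$ roots with $\eta$ in their interior in their order along the circle. Those
containing $e_k$ form an interval of size $m-1-r_k$ in this list. The interval is initial
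or final according to the side of $\eta$ on which $e_k$ lies. A partition into initial and
final intervals has at most two nonempty parts, so the condition forces $\mathbf r$ to be
admissible. Conversely, if $\mathbf r$ is admissible, take antipodal edges $e_i,e_j$ at
distances $r_i,r_j$ from $\eta$, and $e_k=-\Delta_{sph}$ for $k\neq i,j$. Then each
positive root contains $e_k$ for exactly one $k$.
\end{rem}

\section{Polygons}\label{sec:polygons}

Let $Y$ be the cone over a thick generalized $m$-gon $B$. For $x,v\in Y$ put
$|x|=d(o,x)$ and
\[
\langle x,v\rangle=\tfrac12\bigl(|x|^2+|v|^2-d(x,v)^2\bigr).
\]
This is the scalar product in any apartment containing $x$ and $v$. Every sector lies in
an apartment together with $v$. Hence $\langle\cdot,v\rangle$ is linear on each sector,
with gradient of norm $|v|$, and so it is $|v|$-Lipschitz on $Y$. Following
\cite{KLM1,KLM2}, we call $(v_0,\dots,v_{n-1})\in Y^n$ \emph{semistable} if
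\begin{equation}\label{eq:semistable}
\sum_{i=0}^{n-1}\langle x,v_i\rangle\leq0\qquad\text{for all }x\in Y .
\end{equation}
By linearity, it is enough to check this when $x$ is a vertex of $B$, viewed as a unit
vector in $Y$. The \emph{weights} of the tuple are the vectors $\sigma(o,v_i)\in\Delta$.

In this section we show that the weights of a semistable tuple lie in $\cP_n(X)$. This is
a special case of \cite[Thms.~1.1 and 1.2]{KLM2}, and readers who accept it can go on to
Section~\ref{sec:general}. The division into two steps and the map $\Phi$ below come from
\cite{KLM2}. Scaling a nonexpanding map to make it a contraction is a standard device in
fixed point theory.

\subsection{Closing a polygonal path in a cone}

\begin{lem}\label{lem:closed}
The set $\cP_n(Y)$ is closed in $\Delta^n$ for every $n$.
\end{lem}

\begin{proof}
Fix sectors $D_i$, $i\in\mathbb Z/n$, and let $D_i\pos{w_i}D_{i+1}$. The polygon with
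vertices $D_i(y_i)$, $y_i\in\Delta$, has side lengths $\lambda\in\Delta^n$ if and only if
$w_iy_{i+1}-y_i=u_i\lambda_i$ for some $u_i\in W$. For fixed $(w_i)$ and $(u_i)$, the
tuples $\lambda$ that occur form a linear projection of a polyhedral cone, which is
closed. There are only finitely many choices of $(w_i)$ and $(u_i)$.
\end{proof}

\begin{prop}\label{prop:closing}
The weights $(\lambda_0,\dots,\lambda_{n-1})$ of a semistable tuple
$(v_0,\dots,v_{n-1})$ lie in $\cP_n(Y)$.
\end{prop}

\begin{proof}
For $x,v\in Y$ let $x+v$ be the midpoint of $xv$ dilated by the factor 2. This is the
vector sum in any apartment containing $x$ and $v$. Hence $x\mapsto x+v$ is 1-Lipschitz,
and
\[
\sigma(x,x+v)=\sigma(o,v),\qquad|x+v|^2=|x|^2+2\langle x,v\rangle+|v|^2 .
\]
Given $z_0\in Y$, put $z_{i+1}=z_i+v_i$ for $0\leq i<n$ and $\Phi(z_0)=z_n$. Since
$d(z_0,z_i)\leq\sum_{j<i}|v_j|$, we have
$\langle z_i,v_i\rangle\leq\langle z_0,v_i\rangle+|v_i|\sum_{j<i}|v_j|$. With
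$c=\sum_i|v_i|$, semistability gives
\[
|z_n|^2-|z_0|^2=\sum_i\bigl(2\langle z_i,v_i\rangle+|v_i|^2\bigr)
\leq2\sum_i\langle z_0,v_i\rangle+c^2\leq c^2 .
\]
For $\epsilon>0$ the map $(1+\epsilon)^{-1}\Phi$ is a contraction of $Y$. Let $z_0$ be its
fixed point. Then $z_n=(1+\epsilon)z_0$, so $2\epsilon|z_0|^2\leq c^2$ and
$d(z_n,z_0)=\epsilon|z_0|\leq c\sqrt{\epsilon/2}$. As $\epsilon\to0$, the side lengths of
the $(n+1)$-gon $(z_0,\dots,z_n)$ therefore tend to
$(\lambda_0,\dots,\lambda_{n-1},0)$. By Lemma~\ref{lem:closed} this limit lies in
$\cP_{n+1}(Y)$, which is the assertion.
\end{proof}

\subsection{Transferring a polygon to $X$}

\begin{prop}\label{prop:transfer}
If $X$ is a thick Euclidean building modeled on $(E,W_{aff})$, then
$\cP_n(Y)\subset\cP_n(X)$.
\end{prop}

\begin{proof}
Let $(x_0,\dots,x_{n-1})$ be a polygon in $Y$, and choose a sector containing each $x_i$.
Inside a common apartment, join the sectors of $x_i$ and $x_{i+1}$ by a minimal gallery of
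sectors that covers the side $x_ix_{i+1}$. Together these galleries form a closed gallery
$D_0,D_1,\dots,D_N=D_0$, where $D_k\pos{s_k}D_{k+1}$ with $s_k$ simple. Let
$D_0\pos{w_k}D_k$.

We construct sectors $S_k$ in $X$ with $S_k\pos{s_k}S_{k+1}$ and $S_0\pos{w_k}S_k$.
Choose $S_0$ arbitrarily. Suppose that $S_k$ is given, write $w=w_k$ and $s=s_k$, and let
$f$ be a chart with $S_0=f|_\Delta$ and $S_k=f\circ w|_\Delta$. If $w_{k+1}=ws$, put
$S_{k+1}=f\circ ws|_\Delta$. Otherwise, by (B3), $w_{k+1}=w$ and the wall between
$w\Delta$ and $ws\Delta$ cuts $f(E)$ into halves $H_1\supset S_0(\Delta)$ and
$H_2\supset S_k(\Delta)$. Take $H_3$ as in (B2). For $j=1,2$ let $f_j$ be the chart onto
$H_j\cup H_3$ that agrees with $f$ on $f^{-1}(H_j)$. Then
$S_{k+1}=f_1\circ w|_\Delta=f_2\circ ws|_\Delta$ has both required properties. At the end
$w_N=1$, so $S_N=S_0$.

Now replace each vertex $x_i=D_k(y)$, where $D_k$ is the term chosen for $x_i$, by
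$x_i'=S_k(y)$. We claim that $\sigma(x_i',x_{i+1}')=\sigma(x_i,x_{i+1})$. Use a chart of
$Y$ to identify the gallery covering $x_ix_{i+1}$ with a union $U\subset E$ of at most
$m+1$ consecutive Weyl chambers. The maps $S_k\circ D_k^{-1}$ on these chambers fit
together to a continuous map $F:U\to X$ with $F(x_i)=x_i'$ and $F(x_{i+1})=x_{i+1}'$. On
any two consecutive chambers, and hence near any point of $U\setminus\{0\}$, the map $F$
agrees with a chart of $X$. So $F$ sends a segment in $U\setminus\{0\}$ to a local
geodesic, that is, to a segment, and it preserves the $\Delta$-length. Every segment in
$U$ is a limit of segments in $U\setminus\{0\}$, and the claim follows by continuity.
\end{proof}

\section{Chambers in general position}\label{sec:general}

We construct one tuple of edges that carries a semistable tuple for every solution of the
weak triangle inequalities. The completion process in the next proof is the free
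construction of Tits \cite{Tits}; see also \cite{BK}.

\begin{lem}\label{lem:general}
There is a thick generalized $m$-gon $B$ with edges $C_0,\dots,C_{n-1}$ such that, for
every vertex $\eta$ of $B$, the numbers $r_i=\dist(\eta,C_i)$ satisfy one of the following:
\begin{itemize}
\item[(a)] $(r_0,\dots,r_{n-1})$ is admissible;
\item[(b)] $r_i+r_j\geq m$ for all $i\neq j$.
\end{itemize}
\end{lem}

\begin{proof}
Take $n$ disjoint edges $C_i$, each with one vertex of either type. For each pair $i<j$
add two new paths of length $m-1$, called \emph{bridges}, which together with $C_i$ and
$C_j$ form a $2m$-cycle with alternating types. The result is a finite connected bipartite
graph $\Gamma$. A cycle in $\Gamma$ is either one of these $2m$-cycles or contains at
least three bridges. In the second case its length is even and greater than $2(m-1)$. So
$\Gamma$ has girth $2m$. Moreover, for distinct $i,j,k$,
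\begin{equation}\label{eq:far}
\dist(\eta,C_k)\geq m-1\quad\text{for every vertex $\eta$ on a bridge between $C_i$ and
$C_j$,}
\end{equation}
since a path from $C_k$ to $\eta$ must run through a whole bridge issuing from $C_k$. This
includes the endpoints of $C_i$, so any two of the $n$ edges have distance $m-1$.

Now enlarge $\Gamma$ in infinitely many rounds. In each round, treat one after another the
pairs of vertices present at the start of the round. If the current distance $d$ of a pair
is $m$ or $m+1$, join the pair by a new path of length $2m-d$. Each step keeps the graph
bipartite and of girth $2m$. Let $B$ be the union. The distance between two vertices is
eventually constant, and its final value cannot be $m+1$. Hence $B$ has diameter $m$ and
is a generalized $m$-gon. Every vertex has a vertex at distance $m$ and so acquires
infinite valence. All added paths have length at least $m-1$, so \eqref{eq:far} still
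holds in $B$.

Suppose that (b) fails for a vertex $\eta$ of $B$, say $r_i+r_j\leq m-1$. Since
$\dist(C_i,C_j)=m-1$, equality holds, and $\eta$ lies on a path of length $m-1$ from $C_i$
to $C_j$. By parity this path has the same endpoints as one of the two bridges. As the
girth is $2m$, it is that bridge. For $k\neq i,j$ we get $r_k\geq m-1$ from
\eqref{eq:far}, and $r_k\leq m-1$ holds in any generalized $m$-gon. This is (a).
\end{proof}

\begin{prop}\label{prop:semistable}
Let $Y$ be the cone over this graph $B$, and let $\lambda\in\Delta^n$ satisfy the weak
triangle inequalities. Let $v_i$ be the point in the cone over $C_i$ with
$\sigma(o,v_i)=\lambda_i$. Then $(v_0,\dots,v_{n-1})$ is semistable.
\end{prop}

\begin{proof}
Let $\eta$ be a vertex of $B$ of type $t$, and put $r_k=\dist(\eta,C_k)$. An apartment
containing $\eta$ and $C_k$ shows that $\langle\eta,v_k\rangle=l^t_{r_k}(\lambda_k)$. In
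case (a), condition \eqref{eq:semistable} for $x=\eta$ is thus a weak triangle inequality.

In case (b), the numbers $c_k=\cos(r_k\pi/m)$ satisfy $c_j+c_k\leq0$ for $j\neq k$. Let
$c_i$ be the largest of them and $c=\max(c_i,0)$. Then $c_i\leq c$, and $c_k\leq-c$ for
$k\neq i$. By \eqref{eq:angle} and Lemma~\ref{lem:ordinary},
\[
\sum_k\langle\eta,v_k\rangle\;\leq\;\sum_kc_k|\lambda_k|
\;\leq\;c\Bigl(|\lambda_i|-\sum_{k\neq i}|\lambda_k|\Bigr)\;\leq\;0 .\qedhere
\]
\end{proof}

\section{The generalized triangle inequalities}\label{sec:main}

It remains to see that the inequalities are necessary and irredundant. The proof of
necessity is a condensed form of the folding argument in \cite[Thm.~6.11]{RC}; see also
\cite[Thm.~3.34]{KLM1}.

\begin{lem}\label{lem:necessary}
The side lengths of any $n$-gon in $X$ satisfy the weak triangle inequalities.
\end{lem}

\begin{proof}
Fix $t$ and drop it from the notation. We first show that for $x,y,z\in X$ and all $r$,
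\begin{equation}\label{eq:step}
l_r(\sigma(x,y))+l_{m-1}(\sigma(y,z))\leq l_r(\sigma(x,z)).
\end{equation}
It suffices to prove this for the pieces of a subdivision of $yz$. By (B1) we may
therefore assume that $x,y,z$ lie in one apartment and, after subdividing further, that
$y-x$ and $z-x$ lie in $\Delta$ in a suitable chart. Then
$\sigma(x,z)-\sigma(x,y)=w\sigma(y,z)$ for some $w\in W$. Since $w^{-1}\eta_r$ has type
$t$, \eqref{eq:angle} gives $\langle w\sigma(y,z),\eta_r\rangle\geq l_{m-1}(\sigma(y,z))$,
which is \eqref{eq:step}. Now let $(x_0,\dots,x_{n-1})$ have side lengths $\lambda_k$, and
let $\mathbf r$ be admissible with distinguished indices $i,j$. Apply \eqref{eq:step}
repeatedly along the two arcs of the polygon between $x_i$ and $x_j$. With sums taken in
cyclic order, we get
\[
\sum_{k=i}^{j-1}l_{r_k}(\lambda_k)\leq l_{r_i}(\sigma(x_i,x_j)),\qquad
\sum_{k=j}^{i-1}l_{r_k}(\lambda_k)\leq l_{r_j}(\sigma(x_j,x_i)).
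\]
The right-hand sides add up to zero, because $\sigma(x_j,x_i)=-\delta\sigma(x_i,x_j)$ and
$\eta_{r_j}=\delta\eta_{r_i}$.
\end{proof}

\begin{lem}\label{lem:irredundant}
For each $L\in\cB_n$ there is a $\lambda\in\Delta^n$ with $L(\lambda)>0$ and
$L'(\lambda)\leq0$ for all other $L'\in\cB_n$.
\end{lem}

\begin{proof}
Let $L=L^t_{\mathbf r}$. The set $\cB_n$ is invariant under permutations of the indices,
so we may assume that $r_0+r_1=m-1$. Let $\rho$ be the unit vector bisecting $\Delta$. For
both types, $l^t_q(\rho)$ equals $h_q=\cos\frac{(2q+1)\pi}{2m}$. These numbers decrease
strictly in $q$, and $h_{m-1-q}=-h_q$. Put $a=(n-2)h_0>0$, choose $b>a$ with
$b\cos(\pi/m)\leq a$, and set
\[
\lambda_0=N\rho+b\,\eta^t_{r_0},\qquad\lambda_1=N\rho,\qquad
\lambda_2=\dots=\lambda_{n-1}=\rho .
\]
For large $N$ this is a point of $\Delta^n$. Let $L'=L^{t'}_{\mathbf q}\in\cB_n$.
Admissibility gives $\sum_k(m-1-q_k)=m-1$. Hence $q_0+q_1\geq m-1$, with equality exactly
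when $q_k=m-1$ for all $k\geq2$. If $q_0+q_1>m-1$, the coefficient $h_{q_0}+h_{q_1}$ of
$N$ in $L'(\lambda)$ is negative, so $L'(\lambda)<0$ for large $N$. If $q_0+q_1=m-1$, then
$L'$ is determined by the vertex $\eta^{t'}_{q_0}$, and
\[
L'(\lambda)=b\,\langle\eta^t_{r_0},\eta^{t'}_{q_0}\rangle-a .
\]
This equals $b-a>0$ for $L'=L$, and is at most $b\cos(\pi/m)-a\leq0$ otherwise.
\end{proof}

\begin{thm}\label{thm:main}
For every thick Euclidean building $X$ of rank 2 and every $n\geq3$,
\[
\cP_n(X)=\{\lambda\in\Delta^n\;:\;L(\lambda)\leq0\text{ for all }L\in\cB_n\}.
\]
In particular, $\cP_n(X)$ is a convex polyhedral cone with finitely many sides. This
system of inequalities is irredundant.
\end{thm}

\begin{proof}
Lemma~\ref{lem:necessary} gives the inclusion $\subset$. Conversely, let
$\lambda\in\Delta^n$ satisfy the inequalities. By Proposition~\ref{prop:semistable} it is
the tuple of weights of a semistable tuple in $Y$. Propositions~\ref{prop:closing} and
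\ref{prop:transfer} then give $\lambda\in\cP_n(Y)\subset\cP_n(X)$. Irredundancy is
Lemma~\ref{lem:irredundant}.
\end{proof}

\end{document}
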